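\documentclass[aps,a4paper,nofootinbib,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Causal bulk viscous Bianchi I--VIII models with time varying constants: sharp anisotropy thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider ever expanding, non-tilted Bianchi I--VIII universes that contain a full causal bulk viscous fluid and in which $G$, $c$ and $\Lambda$ depend on time. No ansatz is made for the scale factors, the equation of state or the transport coefficients. We prove that if the late time shear exceeds an explicit threshold, fixed by the Bianchi type and by a bound on the signal speed of the fluid, then $G/c^{4}$ decays as a power of the scale factor and $\Lambda$ is negative. This holds in the mean in general, and pointwise if $G/c^{4}$ is monotone. In the latter case $G/c^{2}=const.$ forces $G$ and $c$ to grow without bound. The threshold is zero in type I, and it is optimal in every type, leaving aside the exceptional VI$_{-1/9}$ models. We also determine the late time behaviour of the general solution of the Bianchi I models with constant relative shear and $c\propto t^{a}$. When $G/c^{2}$ may vary, these include open families of thermodynamically admissible solutions with decreasing $G$ and $c$.
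\end{abstract}

\maketitle

\section{Introduction}

In \cite{B04} Belinch\'on studied an LRS Bianchi I universe with a full causal viscous fluid and variable $G$, $c$ and $\Lambda$, keeping the derivatives of $c$ in the curvature tensor. He assumed a power relation between the scale factors, obtained power-law solutions and examined several values of their parameters. His conclusion was that in the physical solutions $G$ and $c$ grow, $\Lambda$ is negative and decays, and (with one example at $\omega=1/3$) the matter is stiff. Similar conclusions for flat FRW models appear in \cite{B05}, and related viscous models with constant $c$ in \cite{BHM,Pradhan}. Later papers treat perfect fluids in types I \cite{BI}, II \cite{BII}, III and VI$_{0}$ \cite{BVI}, and find that a decreasing $G$ goes with a negative $\Lambda$ when $c$ is fixed. These works rely on self-similarity, Lie symmetries or some other ansatz. They therefore leave open whether the behaviour of the ``constants'' comes from the physics or from the ansatz.

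Here we answer this question in all the types I--VIII. Let $\Sigma$ be the expansion normalized shear, suppose that signals in the fluid travel no faster than $v_{0}c$ with $v_{0}<1$, and put
\begin{equation}
\Gamma=\tfrac14\left(1+3v_{0}^{2}\right).\label{Gamma}
\end{equation}
Our main result, Theorem \ref{th1}, says that $G/c^{4}$ decays and $\Lambda$ is negative (in the mean, or pointwise if they are monotone) whenever $\liminf\Sigma^{2}$ exceeds the number $\Sigma_{*}^{2}$ of Table \ref{tab}. Arbitrarily close below this number there are solutions with the opposite behaviour. To our knowledge no such statement was known for general solutions, even in type I.

We then return to the setting of \cite{B04}. Theorem \ref{th2} shows that monotonicity is there a consequence of causality, for any fluid. Theorem \ref{th3} describes the solutions other than the invariant ones, whose relevance was left as a question in \cite{B04}. It shows that thermodynamics alone selects neither growing $G$ and $c$ nor stiff matter.

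Several tools are borrowed. The function $S$ below is the one in Wald's no-hair theorem \cite{Wald}. Combining $G$ and $\Lambda$ into an effective density is an old device \cite{MM}. We use the normalized variables of \cite{WE,HW}, the angular variable and the averaging idea of \cite{WHU}, and the nonlinear signal speed of \cite{BDN}. The thresholds are the shears of late time states known in general relativity for a constant linear equation of state. What has to be proved is that no time dependence of the fluid or of the ``constants'' can sustain more shear without the decay of $G/c^{4}$. The equations then contain free functions, so the usual analysis of autonomous systems does not apply.

\section{The model and the hypotheses}

The metric is
\begin{equation}
ds^{2}=-c^{2}(t)dt^{2}+g_{ab}(t)e^{a}e^{b},
\end{equation}
where the $e^{a}$ are invariant one-forms of Bianchi type I--VIII. The slices then have scalar curvature ${}^{3}\!R\leq0$ \cite{Wald}. We write
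\[
V=\ell^{3}=\sqrt{\det g_{ab}},\qquad H=\dot\ell/\ell,\qquad \theta=3H/c,\qquad \sigma^{2}=\tfrac12\sigma_{ik}\sigma^{ik},\qquad \Sigma^{2}=3\sigma^{2}/\theta^{2}.
\]
A dot means $d/dt$ and a prime $d/d\alpha$, where $\alpha=\ln\ell$. The fluid moves orthogonally to the slices, and
\begin{equation}
T_{ik}=\mu u_{i}u_{k}+(p+\Pi)g_{ik},\qquad \mu=\rho+p+\Pi .
\end{equation}
The viscous pressure obeys the full Israel--Stewart equation \cite{IS,Ma},
\begin{equation}
\tau\dot\Pi+\Pi=-3\xi H-\frac12\tau\Pi\left(3H+\frac{\dot\tau}{\tau}-\frac{\dot\xi}{\xi}-\frac{\dot T}{T}\right).\label{IS}
\end{equation}
The pressure $p$, temperature $T>0$, viscosity $\xi>0$ and relaxation time $\tau>0$ are arbitrary smooth functions of the energy density $\rho$ and the number density $n$.

The field equations are
\begin{equation}
R_{ik}-\tfrac12Rg_{ik}+\Lambda g_{ik}=\kappa T_{ik},\qquad \kappa=\frac{8\pi G}{c^{4}} .
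\end{equation}
As in \cite{B04}, $T_{ik}$ and the particle number are conserved. With the Bianchi identity this gives
\begin{equation}
\rho'=-3\mu,\qquad n'=-3n,\qquad \Lambda'=-\rho\kappa'.\label{cons}
\end{equation}
Define
\begin{equation}
E=\kappa\rho+\Lambda,\qquad S=\sigma^{2}-\tfrac12\,{}^{3}\!R\geq\sigma^{2}.
\end{equation}
The Gauss and Raychaudhuri equations read
\begin{equation}
\tfrac13\theta^{2}=E+S,\qquad
\left(\tfrac13\theta^{2}\right)'=-\tfrac23\theta^{2}-4\sigma^{2}-3\kappa\mu+2E .
\end{equation}
Together with (\ref{cons}) they yield
\begin{equation}
E'=-3\kappa\mu,\qquad S'=-2S-4\sigma^{2}.\label{ES}
\end{equation}

We next express causality. By the conservation laws, (\ref{IS}) takes the form
\begin{equation}
\dot\Pi=-\frac{\Pi}{\tau}-3H\zeta,\qquad
\zeta=\frac{\xi}{\tau}+\frac{\Pi}{2}\left[1-(\mu\partial_{\rho}+n\partial_{n})\ln\frac{\tau}{\xi T}\right].\label{zeta}
\end{equation}
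Apart from the relaxation term, $p+\Pi$ therefore changes at the rate $-3H\mu v^{2}$, where
\begin{equation}
v^{2}=\partial_{\rho}p+\frac{n\partial_{n}p+\zeta}{\mu}.\label{v}
\end{equation}
Since $\mu$ is the inertial density, $v$ is the characteristic speed of longitudinal waves in units of $c$, and $v^{2}\leq1$ is the nonlinear causality condition of \cite{BDN}. (Passing to the time $x^{0}=\int c\,dt$ multiplies both $\tau$ and $\xi$ by $c$ and leaves $\zeta$ unchanged.) From (\ref{cons}), (\ref{zeta}) and (\ref{v}) we obtain the exact identity
\begin{equation}
\dot\mu=-3H(1+v^{2})\mu-\frac{\Pi}{\tau}.\label{mu}
\end{equation}
At a zero of $\Pi$ we have $\dot\Pi=-3H\xi/\tau$. Hence, during expansion, $\Pi\leq0$ at one instant implies $\Pi<0$ afterwards. The specific entropy $s$ then grows, because $nT\dot s=-3H\Pi$.

For examples we use the standard laws \cite{Ma}
\begin{equation}
p=\omega\rho,\qquad T\propto\rho^{\omega/(1+\omega)},\qquad \xi/\tau=b^{2}(\rho+p),\label{laws}
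\end{equation}
with constants $0\leq\omega\leq1$ and $b>0$. The choice in \cite{B04} is $b^{2}=1/(1+\omega)$. Put
\begin{equation}
z=-\frac{\Pi}{\rho+p},\qquad r=\frac{1}{3H\tau}.
\end{equation}
Then $\mu=(1+\omega)(1-z)\rho$ and $\zeta=(1+\omega)\rho\,[\,b^{2}-\frac z2-\frac z2(1+2\omega)(1-z)]$, so that
\begin{gather}
\rho'=-3(1+\omega)(1-z)\rho,\qquad z'=3\left(b^{2}-\tfrac12z^{2}-rz\right),\label{z}\\
v^{2}=\omega-(1+\omega)z+\frac{b^{2}-z^{2}/2}{1-z}.\label{vz}
\end{gather}

\subsection{Hypotheses}

Throughout, $H$, $\rho$, $\mu$, $G$ and $c$ are positive, and $\Pi\leq0$ at the initial instant. The condition $\mu>0$ says that the energy density decreases. We consider the following situations.

\begin{enumerate}
\item The type is any of I--VIII, $\ell\to\infty$, and $v^{2}\leq v_{0}^{2}$ at late times, with $0<v_{0}<1$.

\item The type is I and $\Sigma$ is a nonzero constant. This includes the LRS ansatz $X\propto Y^{\nu}$ of \cite{B04}, for which $\Sigma=|\nu-1|/|\nu+2|$. In addition, either
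\begin{enumerate}
\item the fluid is arbitrary, with $v^{2}\leq1$; or
\item the fluid obeys (\ref{laws}) with $\xi=k_{\gamma}\rho^{\gamma}$, $\gamma<1$, and $c=c_{0}t^{a}$ with $a>-1$, the time $t=0$ corresponding to $V=0$.
\end{enumerate}
\end{enumerate}
Each of the three models below corresponds to one of these cases.

\section{Solutions}

\subsection{Model 1. Hypothesis 1.}

Let $\Sigma_{\infty}=\liminf\Sigma$. We suppose $\Sigma_{\infty}>0$, fix $0<\Sigma_{0}<\Sigma_{\infty}$, and work at times so late that $\Sigma\geq\Sigma_{0}$. Integrals without limits run from a fixed late value of $\alpha$ to the current one. The letter $C$ denotes positive constants, which may depend on the solution.

By (\ref{ES}), $S\to0$ and $E$ is strictly decreasing. Since $E>-S$, it follows that $E>0$. Define
\begin{equation}
\chi=\frac{\sigma^{2}}{S},\qquad y^{2}=\frac{S}{E+S},\qquad K=-\frac{3\,{}^{3}\!R}{2\theta^{2}}=y^{2}(1-\chi),\qquad q=-1-\frac{\theta'}{\theta}.
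\end{equation}
Then $\Sigma^{2}=y^{2}\chi$, $\Sigma_{0}\leq y<1$, $\chi\leq1$, and (\ref{ES}) gives
\begin{equation}
y'=(q-2\chi)y,\qquad E\leq\frac{S}{\Sigma_{0}^{2}}=C\ell^{-2}\exp\left(-4\int\chi\right).\label{Ebound}
\end{equation}
The geometrical part of the problem is thus to bound from below
\begin{equation}
\bar\chi=\liminf_{\alpha\to\infty}\frac1\alpha\int\chi .
\end{equation}
In type I we have $\chi=1$. In every type $\chi\geq\Sigma^{2}$, so
\begin{equation}
\bar\chi\geq\Sigma_{0}^{2}.\label{univ}
\end{equation}

To improve on (\ref{univ}) we need the evolution of the shear. In the time $x^{0}$, the metric solves the ordinary Einstein equations for a non-tilted perfect fluid of density $E$ and pressure $\kappa(p+\Pi)-\Lambda$. The standard normalized equations therefore hold. The pressure enters them only through $q$, whose value we shall never need. In class A they are \cite{WE,HHTW}
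\begin{equation}
\begin{aligned}
\Sigma_{+}'&=(q-2)\Sigma_{+}-2N_{-}^{2}+\tfrac13N_{1}(N_{1}-N_{+}), & N_{1}'&=(q-4\Sigma_{+})N_{1},\\
\Sigma_{-}'&=(q-2)\Sigma_{-}-N_{-}(2N_{+}-N_{1}), & N_{+}'&=(q+2\Sigma_{+})N_{+}+6\Sigma_{-}N_{-},\\
K&=N_{-}^{2}+\tfrac1{12}N_{1}^{2}-\tfrac13N_{1}N_{+}, & N_{-}'&=(q+2\Sigma_{+})N_{-}+2\Sigma_{-}N_{+},
\end{aligned}\label{A}
\end{equation}
with $\Sigma^{2}=\Sigma_{+}^{2}+\Sigma_{-}^{2}$. In types VII$_{0}$ and VIII one may take $N_{+}>0$, and $M=(N_{+}^{2}-3N_{-}^{2})^{1/2}$ is positive and satisfies $M'=(q+2\Sigma_{+})M$. For the non-exceptional type VI$_{h}$, $h<0$, we need only \cite{HW,Rad}
\begin{equation}
\Sigma_{+}'=(q-2)\Sigma_{+}-2\tilde N,\qquad
\tilde\Sigma\tilde N=\Delta^{2}+\Sigma_{+}^{2}\tilde A,\qquad
3\tilde N=N_{+}^{2}-\tilde A/h,\label{B}
\end{equation}
where $\tilde A\geq0$, $\Sigma^{2}=\Sigma_{+}^{2}+\tilde\Sigma$ and $K=\tilde N+\tilde A$.

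In each case we choose $\Sigma_{e}=\pm\Sigma_{+}$ and write its equation as $\Sigma_{e}'=(q-2)\Sigma_{e}+2F$. The variable $x=\Sigma_{e}/y$ satisfies an equation free of $q$:
\begin{equation}
x'=-2(1-\chi)x+\frac{2F}{y},\qquad x^{2}\leq\chi\leq1.\label{x}
\end{equation}

\paragraph*{Types II and VI$_{h}$, $h\leq0$.}
We claim that
\begin{equation}
F\geq\min(1,m^{2})K,\qquad F\Sigma\geq mK|\Sigma_{e}|,\label{F}
\end{equation}
with $m=2$ in type II and $m=(1-3h)^{-1/2}$ in type VI$_{h}$. In type II, $N_{\pm}=0$ and $\Sigma_{e}=\Sigma_{+}$ gives $F=2K$. In type VI$_{0}$, $N_{1}=0$ and $\Sigma_{e}=-\Sigma_{+}$ gives $F=K$. For $h<0$, $\Sigma_{e}=-\Sigma_{+}$ gives $F=\tilde N$. The last equation in (\ref{B}) implies $\tilde N\geq m^{2}K$, and the second implies $\tilde N\Sigma^{2}\geq K\Sigma_{+}^{2}$. Multiplying these two inequalities completes the proof of (\ref{F}).

If $x\leq0$ at all late times, then (\ref{x}) and (\ref{F}) give $x'\geq C(1-\chi)$. As $x$ is bounded, $1-\chi$ is integrable and $\bar\chi=1$. Otherwise $x$ becomes positive, and it stays positive because $F\geq0$. Using $K=\Sigma^{2}(1-\chi)/\chi$ we then find
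\begin{equation}
(\ln x)'\geq-2(1-\chi)+\frac{2mK}{\Sigma}=f(\chi)(m\Sigma-\chi),\qquad f(\chi)=\frac{2(1-\chi)}{\chi}.
\end{equation}
Let $0<\chi_{1}<\min(1,m\Sigma_{0})$. The function $f$ is non-negative and decreasing. Hence, for either sign of $\chi_{1}-\chi$,
\begin{equation}
(\ln x)'\geq f(\chi)(\chi_{1}-\chi)\geq f(\chi_{1})(\chi_{1}-\chi).
\end{equation}
Since $\ln x\leq0$, the integral of $\chi_{1}-\chi$ is bounded above. In both cases, therefore,
\begin{equation}
\bar\chi\geq\min(1,m\Sigma_{0}).\label{solv}
\end{equation}

\paragraph*{Type VII$_{0}$.}
Here $N_{1}=0$, and we prove
\begin{equation}
\bar\chi\geq\tfrac12(1+\Sigma_{0}).\label{seven}
\end{equation}
If $\Sigma_{-}=N_{-}=0$ at one time, this holds always and $\chi=1$. Otherwise take $x=-\Sigma_{+}/y$ and write
\[
(\Sigma_{-},N_{-})=y\sqrt{1-x^{2}}\,(\cos\psi,\sin\psi),\qquad J=\frac{M^{2}}{\Sigma_{-}^{2}+N_{-}^{2}} .
\]
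Then $1-\chi=(1-x^{2})\sin^{2}\psi$, and (\ref{A}) and (\ref{x}) become
\begin{align}
x'&=2(1-\chi)(y-x),\qquad (\ln J)'=4(1-xy)\cos^{2}\psi,\label{xJ}\\
\psi'&=2y\sqrt{(1-x^{2})(J+3\sin^{2}\psi)}+(1-xy)\sin2\psi.\label{psi}
\end{align}
Thus $J$ is non-decreasing, $|x'|\leq4$, and the logarithmic derivatives of $J$ and $1-x^{2}$ are at most $8$ in modulus.

Suppose first that $J$ is bounded. Then $\psi'$ is bounded. Since $1-xy\geq(1-x^{2})/2$, the function $(1-x^{2})\cos^{2}\psi$ is integrable. It is also Lipschitz, so it tends to zero. If $1-x^{2}$ did not tend to zero, it would be bounded away from zero on a sequence of unit intervals going to infinity. On those intervals $\cos\psi\to0$ uniformly, while (\ref{psi}) gives $\psi'\geq C$, which is impossible. Hence $\chi\geq x^{2}\to1$.

Suppose now that $J\to\infty$. From $y^{-2}=1+E/S$, $E'<0$ and $S'\geq-6S$ we get
\begin{equation}
(\ln y)'\geq-3.\label{oneside}
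\end{equation}
The total variation of $\ln y$ on a unit interval is therefore at most $6+\ln(1/\Sigma_{0})$. Put $\varpi=2y\sqrt{(1-x^{2})J}$, so that $|\psi'-\varpi|\leq6$. Fix $\delta>0$ and consider late unit intervals $I$ containing a point where $1-x^{2}\geq\delta$. On them $\varpi\to\infty$ uniformly, and both the supremum and the total variation of $(1-x^{2})/\varpi$ tend to zero. Integration by parts gives
\[
\int_{I}(1-x^{2})\cos2\psi=\int_{I}\frac{1-x^{2}}{2\varpi}(\sin2\psi)'+o(1)=o(1).
\]
On the other unit intervals the left side is at most $\delta$ in modulus. Since $\delta$ is arbitrary and $2\chi=1+x^{2}+(1-x^{2})\cos2\psi$,
\begin{equation}
\bar\chi=\liminf\frac{1}{2\alpha}\int(1+x^{2}).\label{avg}
\end{equation}

Now fix $0<x_{1}<\sqrt{\Sigma_{0}}$ and consider a late time at which $0<x\leq x_{1}$. As $\psi'$ is large nearby, $\cos\psi$ vanished a time $o(1)$ earlier, and at that moment $|x|y=\Sigma\geq\Sigma_{0}$. By $|x'|\leq4$ and (\ref{oneside}) we still have $xy\geq\Sigma_{0}-o(1)$. Hence
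\[
y-x\geq\Sigma_{0}/x_{1}-x_{1}-o(1)\geq C.
\]
If $x\leq0$ then $y-x\geq\Sigma_{0}$. So $x'\geq C(1-\chi)$ at all late times at which $x\leq x_{1}$. Consequently either $x\geq x_{1}$ from some time on, or $1-\chi$ is integrable. By (\ref{avg}), both alternatives give $\bar\chi\geq(1+x_{1}^{2})/2$, and (\ref{seven}) follows.

\paragraph*{Types V and VIII.}
In type V the spatial curvature is isotropic, so $\sigma^{2}\propto\ell^{-6}$ and $-{}^{3}\!R\propto\ell^{-2}$. Hence $\Sigma^{2}\leq\chi\to0$, and $\Sigma_{\infty}>0$ cannot occur.

In type VIII, where $N_{1}<0$, we show that $\Sigma_{0}>1/2$ cannot occur. We have $|N_{1}|M\leq3K\leq3y^{2}$ and $[\ln(|N_{1}|M/y^{2})]'=4\chi-2\Sigma_{+}$. Therefore
\begin{equation}
\int\Sigma_{+}\geq2\int\chi-C\geq2\Sigma_{0}^{2}\alpha-C.\label{eight}
\end{equation}
Since $[\ln(|N_{1}|/M)]'=-6\Sigma_{+}$, it follows that $|N_{1}|/N_{+}\to0$. With $\Sigma_{e}=\Sigma_{+}$, (\ref{A}) gives $2F\leq(1+|N_{1}|/N_{+})K$, so
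\[
x'\leq(1-\chi)\left(1+o(1)-2x\right).
\]
If $\Sigma_{0}>1/2$, choose $1/2<x_{1}<\min(1,2\Sigma_{0}^{2})$. Then either $x\leq x_{1}$ from some time on, or $1-\chi$ is integrable. In the first case $\Sigma_{+}\leq x_{1}$, contradicting (\ref{eight}). In the second, (\ref{eight}) gives $\int\Sigma_{+}\geq2\alpha-C$, contradicting $\Sigma_{+}\leq1$.

Letting $\Sigma_{0}\to\Sigma_{\infty}$ in (\ref{univ}), (\ref{solv}) and (\ref{seven}), we obtain $\bar\chi\geq\chi_{*}$ with $\chi_{*}$ as in Table \ref{tab}. The thresholds are such that $\Sigma_{\infty}>\Sigma_{*}$ implies $\chi_{*}>\Gamma$.

\begin{table}[h]
\begin{tabular}{l|c|c}
Bianchi type & $\Sigma_{*}^{2}$ & $\chi_{*}$\\ \hline
I & $0$ & $1$\\
II & $\Gamma^{2}/4$ & $\min(1,2\Sigma_{\infty})$\\
VI$_{h}$, $h\leq0$, non-exceptional & $\min\{\Gamma,(1-3h)\Gamma^{2}\}$ & $\max\{\Sigma_{\infty}^{2},\Sigma_{\infty}/\sqrt{1-3h}\}$\\
VII$_{0}$ & $[\max(0,2\Gamma-1)]^{2}$ & $(1+\Sigma_{\infty})/2$\\
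IV; VII$_{h}$, $h>0$ & $\Gamma$ & $\Sigma_{\infty}^{2}$\\
exceptional VI$_{-1/9}$ & $\Gamma$ & $\Sigma_{\infty}^{2}$\\
V & $0$ & threshold never exceeded\\
VIII & $1/4$ & threshold never exceeded
\end{tabular}
\caption{Thresholds and exponents, with $\Gamma=(1+3v_{0}^{2})/4$. Type III is VI$_{-1}$.}
\label{tab}
\end{table}

\paragraph*{Behaviour of the ``constants''.}
Suppose $\Sigma_{\infty}>\Sigma_{*}$ and let $0<\varepsilon<4(\chi_{*}-\Gamma)$. Equation (\ref{Ebound}) bounds $E$ from above. Equation (\ref{mu}), with $\Pi<0$ and $v^{2}\leq v_{0}^{2}$, bounds $\mu$ from below:
\begin{equation}
E\leq C\ell^{-2-4\Gamma-\varepsilon},\qquad \mu\geq C\ell^{-3(1+v_{0}^{2})}=C\ell^{-2-4\Gamma}.
\end{equation}
Since $E'=-3\kappa\mu$ and $E>0$,
\begin{equation}
\int_{\alpha}^{\alpha+1}\kappa\leq\frac{E(\alpha)}{3\min_{[\alpha,\alpha+1]}\mu}\leq C\ell^{-\varepsilon}.\label{kmean}
\end{equation}
Moreover $\rho\geq3\int_{\alpha}^{\infty}\mu\geq C\ell^{-2-4\Gamma}$, so $E/\rho\to0$. Integrating $(E/\rho)'=3\mu\Lambda/\rho^{2}$ gives
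\begin{equation}
\int_{\alpha}^{\infty}\frac{\mu}{\rho^{2}}\,\Lambda=-\frac{E}{3\rho}<0 .\label{Lmean}
\end{equation}

Assume now that $\kappa$ is eventually monotone, which by (\ref{cons}) is the same as assuming it of $\Lambda$. By (\ref{kmean}), $\kappa$ is non-increasing and $\kappa\leq C\ell^{-\varepsilon}$. Then $\Lambda$ is non-decreasing, and $\Lambda=E-\kappa\rho\to0$ because $\rho$ is bounded. Thus $\Lambda=\int_{\alpha}^{\infty}\rho\kappa'$. This is strictly negative, since $\kappa$ is positive and tends to zero.

In type I we have $S\propto\ell^{-6}$, so (\ref{kmean}) holds at every late time at which $\Sigma\geq\Sigma_{0}$, whatever happens at other times. A sequence of such times is enough to give $E\to0$ and, for monotone $\kappa$, $\kappa\to0$. The rest of the last paragraph then applies, without the rate.

\paragraph*{Optimality.}
We start from solutions of general relativity with a non-tilted perfect fluid of density $E>0$ and pressure $w_{E}E$, where $0<w_{E}<1$ is constant. Put $\Gamma_{E}=(1+3w_{E})/4$. The following facts are known.
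\begin{itemize}
\item In type II the Collins--Stewart solution has $\Sigma=\Gamma_{E}/2$ \cite{WE}.
\item In type VI$_{h}$, $h\leq0$, with $(1-3h)\Gamma_{E}<1$, the Collins solution has $\Sigma^{2}=(1-3h)\Gamma_{E}^{2}$ \cite{WE,HW}.
\item In types IV, VII$_{h}$ ($h>0$) and VI$_{h}$ ($h<0$), the vacuum plane waves with $0<\Sigma^{2}<\Gamma_{E}$ form a normally hyperbolic attracting arc of equilibria \cite{HW,Rad}. In type VI$_{h}$ the arc is restricted by $\Sigma^{2}>1/(1-3h)$. When it is not empty, there are non-vacuum solutions with $\lim\Sigma^{2}$ arbitrarily near $\Gamma_{E}$.
\item In type VII$_{0}$ with $w_{E}>1/3$, non-LRS solutions have $\Sigma_{+}\to-(2\Gamma_{E}-1)$ \cite{WHU}.
\item In type VIII, $\Sigma\to1/2$ \cite[Corollary 3.1]{HHTW}.
\end{itemize}
So the tabulated $\Sigma_{*}^{2}$, evaluated at $\Gamma_{E}$, is reached or approached by $\Sigma_{\infty}^{2}$ in each of these types.

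We turn any such metric into a solution of our model. Take a fluid (\ref{laws}) and a constant $z$ with $0<z<b<1$. Put $w=\omega-(1+\omega)z$ and $r=(b^{2}-z^{2}/2)/z$, and define, in suitable units,
\begin{equation}
\rho=\ell^{-3(1+w)},\quad \kappa=\frac{(1+w_{E})E}{(1+w)\rho}\propto\ell^{3(w-w_{E})},\quad
\Lambda=\frac{w-w_{E}}{1+w}E,\quad c=\kappa^{-1/2},\quad dt=\frac{dx^{0}}{c}.\label{examples}
\end{equation}
Then $\kappa\rho+\Lambda=E$ and $\kappa w\rho-\Lambda=w_{E}E$, so the field equations hold, and $G/c^{2}$ is constant. As $\rho$ is strictly monotone, $\tau=1/(3Hr)$ defines a smooth positive function $\tau(\rho)$. With it, (\ref{z}) holds too.

Choose $w_{E}<\omega<v_{0}^{2}$, with $w_{E}$ near $v_{0}^{2}$ and $b$ small. By (\ref{vz}), $w_{E}<w<v^{2}<v_{0}^{2}$. Hypothesis 1 is satisfied, but $\kappa\to\infty$ and $\Lambda>0$. Taking $z\ll b^{2}$ makes both $|\Pi|/p$ and $H\tau$ as small as we wish.

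\subsubsection{Conclusions for this model.}

We have proved our main result.

\begin{theorem}\label{th1}
Assume Hypothesis 1, and let $\Sigma_{*}$ and $\chi_{*}$ be given by Table \ref{tab}.

(i) If $\liminf\Sigma>\Sigma_{*}$, the mean of $G/c^{4}$ over one e-fold of expansion is $O(\ell^{-\varepsilon})$ for every $0<\varepsilon<4(\chi_{*}-\Gamma)$. The weighted integral (\ref{Lmean}) of $\Lambda$ is negative on every interval $[\alpha,\infty)$. In particular $\Lambda<0$ at arbitrarily late times.

(ii) If in addition $G/c^{4}$ is eventually monotone, it decreases to zero and is $O(\ell^{-\varepsilon})$, while $\Lambda$ is eventually negative and increases to zero. If also $G\propto c^{k}$ with $0<k<4$, for instance $G/c^{2}=const.$, then $G$ and $c$ increase to infinity. In type I these conclusions, apart from the rate, hold as soon as $\Sigma\not\to0$.

(iii) Outside the exceptional class the thresholds are optimal. For each $0<\Sigma_{1}<\Sigma_{*}$ there is a solution of the given type which satisfies Hypothesis 1, has $G/c^{2}=const.$ and $\liminf\Sigma>\Sigma_{1}$, and in which $\Lambda>0$ while $G$ and $c$ decrease to zero. In types V and VIII no solution exceeds the threshold.
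\end{theorem}

The mechanism is a comparison of two rates. Shear can stay large only if the gravitating density $E$ falls fast enough. A causal dissipative fluid cannot be diluted at that rate, so its coupling to gravity must fall instead.

\subsection{Model 2. Hypothesis 2a.}

In type I, (\ref{ES}) gives $\sigma\propto1/V$. If $\Sigma$ is a nonzero constant, then $\theta=\theta_{0}/V$ and
\begin{equation}
V=\theta_{0}\int c\,dt,\qquad E=\frac{E_{0}}{V^{2}},\qquad E_{0}=\tfrac13(1-\Sigma^{2})\theta_{0}^{2}.
\end{equation}
The equation $E'=-3\kappa\mu$ now determines the ``constants'' algebraically:
\begin{equation}
\frac{G}{c^{4}}=\frac{E_{0}}{4\pi V^{2}\mu},\qquad \Lambda=\frac{E_{0}}{V^{2}}\,\frac{p+\Pi-\rho}{\mu}.\label{GL}
\end{equation}
Positivity of $G$ requires $\Sigma<1$. Conversely, any solution of the fluid equations with $\mu>0$ on this background solves the whole system through (\ref{GL}). Indeed the effective fluid is then stiff, and the metric is the Jacobs solution \cite{WE} in the time $x^{0}$. From (\ref{mu}),
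\begin{equation}
\frac{d}{dt}\ln\frac{G}{c^{4}}=-3H(1-v^{2})+\frac{\Pi}{\tau\mu}.\label{mono}
\end{equation}
The first term is non-positive by causality and the second is negative after the initial instant. Hence $\kappa$ strictly decreases and, by (\ref{cons}), $\Lambda$ strictly increases. If $V\to\infty$, then $\Lambda<E\to0$, so $\Lambda$ is negative throughout.

\subsubsection{Conclusions for this model.}

\begin{theorem}\label{th2}
Under Hypothesis 2a, $G/c^{4}$ is strictly decreasing and $\Lambda$ is strictly increasing. If $V\to\infty$, then $\Lambda<0$ at all times. If $G/c^{2}=const.$, then $G$ and $c$ are strictly increasing.
\end{theorem}

All the solutions plotted in \cite{B04} have $G/c^{2}=const.$ Under that relation, the signs observed there thus hold for every solution and every causal fluid, with or without rotational symmetry.

\subsection{Model 3. Hypothesis 2b.}

Now $V\propto t^{1+a}$ and no relation between $G$ and $c$ is imposed. Up to a shift of $t$, this covers the power-law backgrounds of the second and third models of \cite{B04}. Since $r\propto t\rho^{1-\gamma}$, equations (\ref{z}) reduce to the planar system
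\begin{equation}
z'=3\left(b^{2}-\tfrac12z^{2}-rz\right),\qquad r'=3Br(z-z_{*}),\label{plane}
\end{equation}
where
\begin{equation}
B=(1-\gamma)(1+\omega)>0,\qquad z_{*}=1-\frac{1}{(1+a)B}<1 .
\end{equation}
Put $z_{f}=\sqrt2\,b$. A solution with initial values $z_{0}\geq0$, $r_{0}>0$ satisfies $0<z\leq\max(z_{0},z_{f})$ afterwards. It therefore exists for all later times, and $\limsup z\leq z_{f}$. Lyapunov's method was applied to causal FRW models in \cite{CJMM}. For (\ref{plane}) a suitable function is
\begin{equation}
\begin{aligned}
L&=\tfrac12B(z-z_{*})^{2}+z_{*}r-\left(b^{2}-\tfrac12z_{*}^{2}\right)\ln r,\\
L'&=-3B(z-z_{*})^{2}\left[r+\tfrac12(z+z_{*})\right].
\end{aligned}
\end{equation}
There are three cases.

If $z_{*}\leq0$, then $r$ increases. If its limit $r_{\infty}$ were finite, $z$ would tend to the positive root of $b^{2}-z^{2}/2-r_{\infty}z$, and $r'/r$ would have a positive limit, a contradiction. So $r\to\infty$, and $z'\leq3(b^{2}-rz)$ gives $z\to0$. Then
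\[
(rz)'=3r\left[b^{2}-rz-\tfrac12z^{2}+Bz(z-z_{*})\right]=3r\left[b^{2}-rz+o(1)\right],
\]
whence $rz\to b^{2}$ and $z'\to0$.

If $0<z_{*}<z_{f}$, then $L$ is non-increasing and has compact sublevel sets in $\{z\geq0,\ r>0\}$. The only invariant subset of the line $z=z_{*}$ is the point $r=r_{*}=(b^{2}-z_{*}^{2}/2)/z_{*}$. By LaSalle's principle every solution tends to it.

If $z_{*}>z_{f}$, then $\limsup z\leq z_{f}$ gives $r\to0$, and hence $z\to z_{f}$. If $z_{*}=z_{f}$, the logarithm drops out of $L$, and LaSalle's principle in the closed quadrant gives the same limit.

In all cases $z'\to0$ and $z\to z_{\infty}=\min\{z_{f},\max(0,z_{*})\}<1$. Thus $\mu>0$ at late times, and (\ref{GL}) gives a cosmological solution there. If $z_{f}\leq1$ and $z_{0}<1$, this is true from the initial instant, because $z'<0$ at $z=1$. By (\ref{GL}), $\Lambda<0$ and $G\propto t^{2a-2}/[(1-z)\rho]$, so
\begin{equation}
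\frac{t\dot G}{G}\longrightarrow g=2(a-1)+(1+a)(1+\omega)(1-z_{\infty}).\label{g}
\end{equation}

\subsubsection{Conclusions for this model.}

\begin{theorem}\label{th3}
Under Hypothesis 2b the late time regime does not depend on the initial data. One has $\Lambda<0$ and $t\dot G/G\to g$, and exactly one of the following holds.

(i) If $(1+a)(1+\omega)(1-\gamma)\leq1$, the fluid approaches local equilibrium: $\Pi/\rho\to0$, $\tau/t\to0$ and $\Pi/(3\xi H)\to-1$. Here $g=(3+\omega)a-(1-\omega)$.

(ii) If $0<z_{*}<z_{f}$, every solution approaches the power law $\rho\propto t^{-1/(1-\gamma)}$, $\Pi=-(1+\omega)z_{*}\rho$. Here $g=2(a-1)+1/(1-\gamma)$.

(iii) If $z_{*}\geq z_{f}$, then $\tau/t\to\infty$, $\Pi/\rho\to-(1+\omega)z_{f}$, and $g$ is given by (\ref{g}) with $z_{\infty}=z_{f}$.
\end{theorem}

The proportionality $\Pi\propto\rho$ of the invariant solutions in \cite{B04} is thus a global attractor in case (ii). It fails in case (i), which is where the near equilibrium assumptions of the theory are best satisfied.

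Take the fluid favoured in \cite{B04}, with $\omega=1$, $\gamma=1/2$ and $b^{2}=1/2$, and any $-1<a<0$. This includes the value $a=-1/2$, which was discarded there. Every solution with $0\leq z_{0}<1$ has $\Pi<0$, growing entropy and decreasing temperature, with $|\Pi|/p\to0$ and $\tau/t\to0$. Yet $c$ decreases, and so does $G$ at late times, since $g=4a<0$.

By (\ref{vz}), that particular fluid has $v^{2}=3/2$ at equilibrium, but the effect does not depend on this. For $\omega=b^{2}=1/3$ and $\gamma=1/2$, case (i) holds for $a\leq1/2$, with $v^{2}\to2/3$. The value $a=-1/2$ gives $g=-7/3$, so both ``constants'' eventually decrease. The value $a=1/3$ gives $g=4/9$, so both eventually grow although the matter is not stiff.

\section{Conclusions and summary.}

We have determined which part of the behaviour found in \cite{B04} survives without an ansatz. The quantity that causality and dissipation control is $G/c^{4}$. In an ever expanding non-tilted Bianchi I--VIII universe, shear above the threshold of Table \ref{tab} forces it to decay and forces $\Lambda$ to be negative, in the sense of Theorem \ref{th1}. This holds for any equation of state and any transport coefficients with signal speed at most $v_{0}c$. In type I with monotone $G/c^{4}$, every model that fails to isotropize behaves in this way. Below the thresholds the opposite behaviour occurs, even arbitrarily near equilibrium.

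The separate growth of $G$ and $c$ needs a further relation such as $G/c^{2}=const.$ With it, growth follows from Theorems \ref{th1} and \ref{th2}. Without it, Theorem \ref{th3} supplies open sets of admissible solutions in which both decrease. Stiff matter is not required in either case.

We have not shown that the threshold $\Gamma$ is optimal for the exceptional VI$_{-1/9}$ models, nor treated the borderline case $\liminf\Sigma=\Sigma_{*}$. Type IX, tilted fluids and shear viscosity are outside our hypotheses.

\begin{thebibliography}{99}

\bibitem{B04} J. A. Belinch\'on, \emph{Full causal bulk viscous LRS Bianchi I with time varying constants}, arXiv:gr-qc/0410065.

\bibitem{B05} J. A. Belinch\'on, \emph{Bulk viscous FWR with time varying constants revisited}, arXiv:gr-qc/0501019.

\bibitem{BHM} J. A. Belinch\'on, T. Harko and M. K. Mak, \emph{Full causal bulk viscous cosmological models with variable $G$ and $\Lambda$}, arXiv:gr-qc/0112020.

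\bibitem{Pradhan} A. Pradhan et al., \emph{Causal bulk viscous LRS Bianchi I models with variable gravitational and cosmological ``constant''}, arXiv:gr-qc/0310023.

\bibitem{BI} J. A. Belinch\'on, \emph{About Bianchi I with time varying constants}, arXiv:0707.3073; \emph{About Bianchi I with VSL}, arXiv:0707.4639; \emph{Bianchi I with variable $G$ and $\Lambda$. Self-similar approach}, arXiv:0809.2412.

\bibitem{BII} J. A. Belinch\'on, \emph{Bianchi II with time varying constants. Self-similar approach}, arXiv:0901.3827.

\bibitem{BVI} J. A. Belinch\'on, \emph{Bianchi VI$_{0}$ \& III models. Self-similar approach}, arXiv:0905.2477.

\bibitem{Wald} R. M. Wald, Phys. Rev. D \textbf{28}, 2118 (1983).

\bibitem{MM} M. A. Markov and V. F. Mukhanov, Nuovo Cimento B \textbf{86}, 97 (1985).

\bibitem{WE} J. Wainwright and G. F. R. Ellis (eds.), \emph{Dynamical Systems in Cosmology} (Cambridge University Press, 1997), Chapters 6, 7 and 9.

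\bibitem{HW} C. G. Hewitt and J. Wainwright, Class. Quantum Grav. \textbf{10}, 99 (1993).

\bibitem{WHU} J. Wainwright, M. J. Hancock and C. Uggla, Class. Quantum Grav. \textbf{16}, 2577 (1999).

\bibitem{BDN} F. S. Bemfica, M. M. Disconzi and J. Noronha, Phys. Rev. Lett. \textbf{122}, 221602 (2019).

\bibitem{IS} W. Israel and J. M. Stewart, Ann. Phys. \textbf{118}, 341 (1979).

\bibitem{Ma} R. Maartens, Class. Quantum Grav. \textbf{12}, 1455 (1995); \emph{Causal thermodynamics in relativity}, arXiv:astro-ph/9609119.

\bibitem{HHTW} J. T. Horwood, M. J. Hancock, D. The and J. Wainwright, \emph{Late-time asymptotic dynamics of Bianchi VIII cosmologies}, arXiv:gr-qc/0210031.

\bibitem{Rad} K. Radermacher, \emph{Strong Cosmic Censorship in orthogonal Bianchi class B perfect fluids and vacuum models}, arXiv:1612.06278.

\bibitem{CJMM} L. P. Chimento, A. S. Jakubi, V. M\'endez and R. Maartens, \emph{New cosmological solutions and stability analysis in full extended thermodynamics}, arXiv:gr-qc/9705045.

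\end{thebibliography}

\end{document}
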